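# Uphill and Downhill Across the Phantom Divide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shift symmetric Horndeski gravity with a linear potential was proposed as a quantum protected route across $w=-1$, and was found numerically not to cross for a family of power law functions. We treat the theory analytically, for solutions whose field starts from rest in matter domination. For arbitrary kinetic and braiding functions, any nonzero slope, and any scalar charge, we prove that no healthy universe can cross just once and then expand forever. Whether it can cross by the present depends on the direction of roll. Without positive primordial charge, a field moving uphill stays phantom until $\Omega_m<1/4$, again for arbitrary functions, and the power laws studied previously obey a similar bound. An uncharged field moving downhill instead crosses exactly once, for a two parameter range of power laws. We exhibit a model with no cosmological constant that crosses at $z\approx0.5$ and is ghost free and stable through the present.

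## 1 Introduction

Distance measurements favor a dark energy that passed from $w<-1$ to $w>-1$ at redshift $z\approx0.5$ [1, 2]. Quintessence and k-essence cannot do this stably [3], but the braiding term of Horndeski gravity can, with no change to the matter coupling [4]. Numerical examples now exist with a potential added to a Galileon [5, 6], with freely sampled property functions [7], and with field dependent kinetic and braiding coefficients [8–10]. Proofs of principle also exist with exact shift symmetry [11].

Calderón and Linder [12] studied the mildest breaking of the symmetry, a linear potential. They sought a universe that crosses once and remains dark energy dominated. Their power law models did not cross in numerical integrations, and more elaborate functions did not resemble the data. Their later fit [10] drops the potential. This leaves open whether the failure belongs to the chosen functions or to the linear potential itself.

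Here we separate the two. The sought-after future is excluded for *all* kinetic and braiding functions. This extends to braided theories the finite lifetime known for a canonical field on a linear potential [13] (see [14] for Galileon examples). The absence of a crossing, on the other hand, comes from choices made in [12], where the field climbs the potential and the two power law indices are tied together. We prove that those models cannot cross by the present, and that other power laws rolling downhill must cross, exactly once.

Section 2 sets out the theory and its charge. Section 3 derives the results valid for arbitrary functions. Section 4 gives the evolution equations for power laws, Section 5 analyzes their crossing and stability, and we conclude in Section 6.

## 2 Linear Potential and Charge

With $M_{\rm Pl}=1$, the Lagrangian is

$$\mathcal L=\tfrac12R+\kappa(X)-\lambda\phi-G_3(X)\,\Box\phi ,\tag{2.1}$$

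where $\kappa$ and $G_3$ are smooth for $X>0$. As in [12] we take a flat universe with pressureless matter and neglect radiation. Write $v\equiv\dot\phi$, $X=v^2/2$, and $g\equiv XG_{3X}$. We choose the sign of $\phi$ so that $v>0$. Then $\lambda>0$ means the field moves *uphill* and $\lambda<0$ means it moves *downhill*.

In terms of the charge density $C\equiv v\kappa_X+6Hg$, the background equations are [4, 12]

$$3H^2=\rho_m+\rho_{\rm de},\qquad -2\dot H=\rho_m+E,\qquad \dot C+3HC=-\lambda,\tag{2.2}$$

$$\rho_{\rm de}=vC-\kappa+\lambda\phi,\qquad E\equiv\rho_{\rm de}+P_{\rm de}=vC-2g\dot v .\tag{2.3}$$

The dark energy is phantom when $E<0$. The charge equation integrates to

$$C=\frac{Q}{a^3}-\lambda J,\qquad J\equiv\frac1{a^3}\int_0^t a^3\,dt ,\tag{2.4}$$

and we call the constant $Q$ the primordial charge. Since $dG_3/dv=2g/v$, Eq. (2.3) also gives

$$\dot G_3=C-E/v .\tag{2.5}$$

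The braiding, kineticity, and scalar sound speed are [15]

$$\alpha_B=\frac{2vg}{H},\qquad \alpha_K=\frac{v^2}{H^2}\frac{\partial C}{\partial v}\Big|_H,\qquad \alpha c_s^2=\Big(1-\frac{\alpha_B}2\Big)\Big(\alpha_B-\frac{2\dot H}{H^2}\Big)+\frac{\dot\alpha_B}{H}-\frac{\rho_m}{H^2},$$

with $\alpha\equiv\alpha_K+\frac32\alpha_B^2$. A solution is *healthy* if $\alpha>0$ (no ghost) and $c_s^2\ge0$ (stability). Define $\beta\equiv\alpha_B/2$ and $\Theta\equiv H-vg$. Using Eq. (2.2) for $\dot H$, the field equation and sound speed become

$$\frac{H^2\alpha}{v^2}\,\dot v=3g(\rho_m+vC)-3HC-\lambda ,\tag{2.6}$$

$$H^2\alpha c_s^2=v\,\big[C+2\dot g+2Hg(1-\beta)\big]\tag{2.7}$$

$$\phantom{H^2\alpha c_s^2}=2\big(H\Theta-\Theta^2-\dot\Theta\big)-\rho_m .\tag{2.8}$$

Throughout, we consider expanding solutions with a *standard past*. This means that as $t\to0$ and $a\to0$,

$$\Omega_m\to1,\qquad X\to0,\qquad \alpha_B\to0,$$

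with $\alpha_B$ and $\rho_{\rm de}$ positive at early times. The early time solutions of [12] have these properties.

The size of the charge generated by the potential is measured by $y\equiv1/(3HJ)$. From Eq. (2.4),

$$\frac1y=\int_0^1 d\xi\,\frac{H(a)}{H(a\xi^{1/3})},$$

so $y\to3/2$ at early times. We need two bounds on it.

If $E\le0$ at all earlier times, then $\rho_{\rm de}$ was no larger in the past, and

$$\frac1y\ge I(\Omega_m),\qquad I(\Omega)\equiv\int_0^1\frac{d\xi}{\sqrt{1-\Omega+\Omega/\xi}}=\frac1{1-\Omega}-\frac{\Omega\,{\rm artanh}\sqrt{1-\Omega}}{(1-\Omega)^{3/2}} .\tag{2.9}$$

The integrand shows that $I$ is decreasing and convex, and that $\Omega I^2$ is increasing. Also $I(1)=2/3$.

If instead $\dot H\le0$ and $\rho_{\rm de}>0$ at all earlier times, then $H(a)/H(a\xi^{1/3})\le\min(1,\sqrt{\xi/\Omega_m})$. Integrating this with weights $1$ and $1/(3\xi)$ gives

$$\frac1y\le1-\frac{\Omega_m}3,\qquad Ht\le\frac{2-\ln\Omega_m}{3}.\tag{2.10}$$

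## 3 General Kinetic and Braiding Structure

In this section $\kappa(X)$ and $G_3(X)$ are arbitrary.

### 3.1 Early Time Limit and Small $X$

The functions depend only on $X$, so the early universe constrains them at any small $X$ the field might revisit later.

Consider a healthy solution and times $t_k$ at which $H$ is bounded and $v(t_k)\to0$. We claim that for large $k$, $g(t_k)>0$ and

$$C(t_k)\le-M_k\,g(t_k)+\epsilon_k,\qquad M_k\to\infty,\quad\epsilon_k\to0,\tag{3.1}$$

with $\epsilon_k=0$ if $\lambda>0$.

To see this, let $\tau_k$ be the first time at which $v$ takes the value $v(t_k)$, and label quantities there by $e$. Then $\tau_k\to0$ and $\dot v_e\ge0$. The value of $g$ is the same at $\tau_k$ and $t_k$, and it is positive by the standard past. Since $\alpha>0$, Eq. (2.6) gives

$$3H_e(1-\beta_e)\,C_e\le3g\rho_{m,e}-\lambda .$$

Here $\beta_e\to0$ and $\rho_{m,e}\le3H_e^2$. Hence $C_e\le4H_eg+\epsilon_k$ for large $k$, with $\epsilon_k=\max(0,-\lambda)/H_e$. The term $v\kappa_X$ in $C$ is also the same at the two times, so

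$$C(t_k)=C_e-6g\,[H_e-H(t_k)] .$$

This proves Eq. (3.1) with $M_k=2H_e-6H(t_k)$.

One consequence is that, for $\lambda\ne0$, a healthy field cannot stop and reverse. Suppose the $t_k$ above tend to a finite time $T$. Then $C$ has a finite limit, so Eq. (3.1) forces $g(t_k)\to0$ and $C(T)\le0$. As $a^3C$ is strictly monotonic, $C<0$ just before $T$ (for $\lambda>0$ use $\epsilon_k=0$). But Eq. (2.7) implies

$$\frac{d}{dt}(ag)\ge-\tfrac12aC ,\tag{3.2}$$

so $ag$ increases from a positive value, a contradiction. The restriction to $v>0$ therefore loses nothing.

### 3.2 Late Time Limit and a Single Crossing

**Result 1.** *Let $\lambda\neq0$, with $\kappa$, $G_3$, and $Q$ arbitrary. No healthy solution with a standard past expands forever with $\rho_{\rm de}+P_{\rm de}\ge0$ at all late times.*

Thus a universe that has crossed to $w>-1$ must, within a finite time, cross back, stop expanding, become singular, or develop a ghost or gradient instability.

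Suppose such a solution exists, with $E\ge0$ for $t\ge t_1$. Then Eq. (2.2) gives

$$0<H\le H_1,\qquad\int_{t_1}^\infty E\,dt\le2H_1 .$$

The quantity $c=-C/\lambda$ obeys $\dot c=1-3Hc$, so $\dot c\ge1/2$ whenever $c\le1/(6H_1)$. After some time $t_2$, therefore, $C$ has the sign of $-\lambda$ and

$$|C|\ge C_*\equiv\frac{|\lambda|}{6H_1},\qquad |C|=O(t).$$

First take the uphill case, $C\le-C_*$. By Eq. (3.2), $g$ is eventually positive. Then $2g\dot v=vC-E<0$, so $v$ decreases. Equation (2.5) gives $G_3\to-\infty$, which is possible only if $v\to0$. Now Eq. (3.1) applies, and together with $|C|\ge C_*$ it gives $|C|/g\to\infty$. Stability, Eq. (2.7), then requires

$$\frac{2\dot g}{g}\ge\frac{|C|}{g}-2H_1\to\infty .$$

So $g$ grows faster than exponentially, while $g\le|C|=O(t)$. This is a contradiction.

Next take the downhill case, $C\ge C_*$. By Eq. (3.1), $v\ge v_*$ for $t\ge t_2$, for some $v_*>0$. Equation (2.5) then gives

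$$G_3(t)-G_3(t_2)\ge C_*(t-t_2)-2H_1/v_*\to\infty .\tag{3.3}$$

We bound $G_3$ from above by borrowing the argument used against stable bounces [16, 17]. If $\Theta<0$, Eq. (2.8) gives $\dot\Theta\le-\Theta^2$, so $\Theta$ diverges within a time $1/|\Theta|$. A solution that is healthy and expanding until time $T$ must therefore obey

$$vg\le H+\frac1{T-t}.\tag{3.4}$$

For $T=\infty$ this gives $dG_3/dv\le2H_1/v^2$ at every value of $v$ visited after $t_2$. That bound is integrable at large $v$, and $G_3$ is continuous on $[v_*,v(t_2)]$. Hence $G_3$ is bounded above, contradicting Eq. (3.3). This proves Result 1.

### 3.3 Late Time Limit and Lifetime

For a downhill field with $Q=0$, the remaining time is bounded by present observables alone. Suppose the solution is healthy with $H>0$ and $\dot H\le0$ until time $T$, and that today $\alpha_B>0$ and $w_0>-1$. Then

$$H_0(T-t_0)\le\frac2{e_0}+\frac2{\sqrt{e_0}},\qquad e_0\equiv\tfrac32(1+w_0)\,\Omega_{{\rm de},0}.\tag{3.5}$$

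If $0\le\alpha_B\le2$ between $t_0$ and $T$, the bound improves to $H_0(T-t_0)\le1/e_0$. For $w_0=-0.75$ and $\Omega_{{\rm de},0}=0.68$, close to the values in [1], these bounds are $11.8$ and $3.9$ Hubble times.

To derive them, note that $\dot H\le0$ gives $3HJ\le1$, so $C>0$ and $\dot C\ge0$. The right side of Eq. (2.6) is $3g(\rho_m+vC)+\dot C$. It is positive whenever $g>0$, in particular whenever $v=v_0$. Thus for $t\ge t_0$ we have $v\ge v_0$ and $v_0C\ge E_0=2e_0H_0^2$.

Now integrate Eq. (2.5), using $E\le-2\dot H$ and then Eq. (3.4):

$$E_0(t-t_0)\le2H_0+v_0\,[G_3(t)-G_3(t_0)]\le4H_0+\frac2{T-t}.$$

Choosing $T-t=\sqrt{2/E_0}$ gives Eq. (3.5). If $T-t_0$ is smaller than this value, the bound already holds.

When $0\le\alpha_B\le2$ we have $\dot v\ge0$ and $\Theta\ge0$, so

$$\frac{d}{dt}\frac{2H}{v}=-C-\frac{\rho_m}v-\frac{2\Theta\dot v}{v^2}\le-\frac{E_0}{v_0}.$$

Since $H>0$, integration gives $E_0(T-t_0)\le2H_0$, which is the improved bound.

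### 3.4 Uphill Motion and the Present

**Result 2.** *Let $\lambda>0$ and $Q\le0$, with $\kappa$ and $G_3$ arbitrary. A healthy solution with a standard past has $w<-1$ at least until $\Omega_m$ falls below $1/4$.*

Here $C<0$ always, so Eq. (3.2) keeps $g$ positive. By Eq. (2.3) the dark energy is then phantom as long as $\dot v\ge0$. It suffices to show that $\dot v$ cannot vanish too early.

Where $\dot v=0$ we also have $\dot g=0$, and Eqs. (2.6) and (2.7) reduce to

$$3g\rho_m=\lambda-3H(1-\beta)|C|,\qquad |C|\le2Hg(1-\beta).$$

No derivative of the free functions appears. Since $Q\le0$, we have $\lambda\le|C|/J=3Hy|C|$. The first relation then gives $g\rho_m\le H|C|(\beta+y-1)$, and the second gives

$$\Omega_m\le\tfrac23(1-\beta)(\beta+y-1)\le\frac{y^2}6 .\tag{3.6}$$

This fails at early times, when $\Omega_m\to1$ and $y\to3/2$. As $v$ starts from zero, $\dot v>0$ there.

At the first zero of $\dot v$ the whole past is phantom, so Eqs. (2.9) and (3.6) require $6\,\Omega_mI^2(\Omega_m)\le1$. However,

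$$I(1/4)=\frac43-\frac{2\ln(2+\sqrt3)}{3\sqrt3}=0.826\ldots>\sqrt{2/3}.$$

Since $\Omega I^2$ is increasing, that zero has $\Omega_m<1/4$, proving Result 2.

The same proof covers any increasing concave potential $V(\phi)$, because then $|C|\ge JV_\phi$.

## 4 Evolution Equations for Power Laws

We now take

$$\kappa=-AX^n,\qquad g=BX^m,\qquad A,B,n>0,$$

and abbreviate the indices by

$$s=2m,\qquad q=2n-1,\qquad\sigma=s-q .$$

Define the dimensionless variables

$$x=\frac{C}{6Hg},\qquad\bar x=1-x,\qquad\mu=\frac{\Omega_m}2,\qquad\ell=\frac{-\lambda}{18H^2g},\qquad\zeta=y-1,$$

and the rates $\eta=v'/v$ and $h=-H'/H$, where a prime is $d/d\ln a$. The definition of $C$ gives

$$\bar x=\frac{nAX^n}{3Hvg}\propto\frac1{Hv^\sigma},\qquad \alpha=6\beta(u+\beta),\qquad u\equiv\sigma+qx=\sigma\bar x+sx .\tag{4.1}$$

Equations (2.6) and (2.7) become

$$(u+\beta)\,\eta=3(\mu+\beta x-x+\ell),\qquad \alpha c_s^2=2\beta\,(1+3x+s\eta-\beta).\tag{4.2}$$

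Equation (2.3) then gives

$$h-3\mu=\frac{E}{2H^2}=\beta(3x-\eta)=\frac{3\beta F}{u+\beta},\qquad F\equiv x(u+1)-\mu-\ell .\tag{4.3}$$

In a ghost free solution $E$ has the sign of $F$, and at $F=0$ we have $\eta=3x$ and $h=3\mu$. The variables evolve as

$$x'=\bar x(\sigma\eta-h),\qquad\beta'=\beta[(s+1)\eta+h],\qquad\mu'=\mu(2h-3),\qquad\zeta'=y(h-3\zeta).\tag{4.4}$$

## 5 Results for Power Laws

### 5.1 Uphill: No Crossing by the Present

The models of [12] have $\lambda>0$, $0<n<1/2$, and $m=(2n-1)/4$. Their early braiding fraction is $\alpha_B/\Omega_{\rm de}=2n/(1+qx_i)$, where $x_i$ is the initial value of $x$. The interior of their healthy window corresponds to $1/6<x_i<1/2$. These solutions have $Q>0$, so Result 2 does not cover them.

**Result 3.** *While healthy, these models have $w<-1$ at least until $\Omega_m$ falls below $0.3$. If $n\le1/4$, which includes the fiducial model of [12], they never reach $w=-1$ while healthy.*

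Here $\sigma=\frac12-n$, $s=-\sigma$, and $u=\sigma(1-2x)$. Let $x_Q=Q/(6a^3Hg)$ be the primordial part of $x$. Then $\ell=y(x-x_Q)<0$, and

$$F=x(u+1)+y(x_Q-x)-\mu .$$

Since $\bar x\propto g/H$, the product $x_Q\bar x$ is proportional to $\Omega_m$. Its early limit fixes the constant:

$$x_Q\bar x=x_i(1-x_i)\,\Omega_m<\mu/2 .\tag{5.1}$$

Initially $F=(1-2x_i)(\sigma x_i-\frac12)<0$. Up to the first zero of $F$ we have $\mu<1/2$ and $y\le1/I(\Omega_m)\le3/2$. Also $x\bar x<1/4$, so $x<1/2$ by continuity.

That zero cannot have $x\ge0$. Indeed, $u\le\frac12-x$ and Eq. (5.1) give

$$F<-x^2+\mu\,\frac{4x-1}{4\bar x}.$$

The right side is nonpositive for $x\le1/4$. For $1/4<x<1/2$ it is at most $(2x-1)(4x^2-2x+1)/(8\bar x)<0$.

So $x=-r<0$ at the zero. There $F=0$ with Eq. (5.1), and stability with $\eta=3x$, give respectively

$$r(\zeta-u)>\mu\Big[1-\frac{y}{2(1+r)}\Big]>0,\qquad\sigma r>r-\tfrac13 .\tag{5.2}$$

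These imply $\zeta/3>\mu(1-3y/8)$, as follows.

- If $r\le1/3$, the convex function $r\zeta-\mu+\mu y/[2(1+r)]$ is negative at $0$ and positive at $r$. It is therefore positive at $1/3$.
- If $r>1/3$, then $ru>r-\frac13>\zeta(r-\frac13)$, so $r(\zeta-u)<\zeta/3$. The bracket in Eq. (5.2) exceeds $1-3y/8$.

Solving for $y$ and using Eq. (2.9), a zero of $F$ requires

$$I(\Omega_m)<\frac{16+9\Omega_m}{16+24\Omega_m}.\tag{5.3}$$

Both sides are convex. To exclude an interval it is thus enough that a tangent to $I$ lies above the right side at the two ends. The right side equals $0.8060$, $0.7321$, $0.625$ at $\Omega_m=0.3$, $0.5$, $1$.

- The tangent at $0.3$ has slope $-0.333$. It equals $0.8088$ at $0.3$ and $0.742$ at $0.5$.
- The tangent at $1$ has slope $-2/15$. It equals $0.7333$ at $0.5$ and $0.667$ at $1$.

Hence Eq. (5.3) requires $\Omega_m<0.3$. In that case $\zeta<1/I(0.3)-1<1/4$, whereas Eq. (5.2) needs $\zeta>\sigma=\frac12-n$. This is impossible for $n\le1/4$, completing the proof.

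### 5.2 Downhill: Exactly One Crossing

The relation $m=(2n-1)/4$ comes from asking both terms in $C$ to scale as $a^{-3}$. When $Q=0$ the two terms can cancel instead, as on the known shift symmetric tracker [4, 18, 19], and the indices are independent. We use this freedom and reverse the slope.

**Result 4.** *Let $\lambda<0$, $Q=0$, $m\ge1/2$, and $m\ge2n-1$. Any initially phantom solution with a standard past is ghost free, crosses $w=-1$ at a finite time, and keeps $w>-1$ for as long as $\rho_{\rm de}$ stays positive.*

*If both inequalities on $m$ are strict, such solutions exist with no cosmological constant, meaning $\lambda\phi\to0$ as $a\to0$. They start from $w=-1-n/\sigma$, and the crossing can be placed at any $\Omega_m\in(0,1)$.*

We prove the first part here and the second in Appendix A. The strategy of showing that the divide can be passed in only one direction was used for $\lambda=0$ in [11]. There the allowed direction was toward the phantom side.

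Now $C=|\lambda|J>0$, so $0<x<1$. The index conditions read $s\ge1$ and $\sigma\ge q$, and they imply $\sigma\ge s/2$. Hence $u\ge1/2$ and there is no ghost. With $\ell=xy$, the equations of Section 4 give

$$F=x(u-\zeta)-\mu,\qquad\eta=\frac{3(\mu+\beta x+x\zeta)}{u+\beta},\qquad h=\frac{3[\mu u+\beta x(u-\zeta)]}{u+\beta},\tag{5.4}$$

$$x'=\frac{3x\bar x\,[(\sigma+\beta)\zeta-q(\mu+\beta x)]}{u+\beta}.\tag{5.5}$$

During the initial phantom phase $\zeta\le1/2\le u$, so $h>0$. When $F\ge0$ we have $h\ge3\mu>0$. So while $\rho_{\rm de}>0$, and up to any second zero of $F$, Eq. (2.10) applies:

$$\zeta\ge\frac{2\mu}{3-2\mu}>0,\qquad\text{hence}\qquad\mu-\zeta\le\tfrac12\mu(1-2\mu).\tag{5.6}$$

*A zero of $F$ exists.* Suppose $F<0$ throughout. Then $0<\eta\le6$ by Eq. (5.4). Also $H$ decreases, but is bounded away from zero because $\rho_{\rm de}$ grows. The solution therefore exists for all time, with $H\to H_\infty>0$. It follows that $\mu\to0$, $\zeta\to0$, and $C\to|\lambda|/(3H_\infty)$.

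The condition $F<0$ now forces $x\to0$. By Eq. (4.1), $v$ and hence $g$ then have finite positive limits. But this makes $x=C/(6Hg)$ tend to a positive limit, a contradiction.

*Every such zero is crossed upward.* At $F=0$ we have $\sigma x-\mu=x(\zeta-qx)$ and $x(u+qx-\zeta)=\mu+qx^2$. Differentiating $F$ with Eq. (4.4) gives

$$\frac{F'}3=\underbrace{\bar x(\zeta-qx)(\mu+qx^2)}_{S_1}+\underbrace{xy(\zeta-\mu)}_{S_2}+\underbrace{\mu(1-2\mu)}_{S_3}.\tag{5.7}$$

Since $S_3>0$, it suffices to show $S_1+S_2\ge-\frac34S_3$. There are three cases.

1. Suppose $S_1\ge0$, which includes $q=0$. If $\zeta\ge\mu$ then $S_2\ge0$. Otherwise $y<3/2$, and Eq. (5.6) gives $S_2\ge-\frac34S_3$.

2. Suppose $S_1<0$ and $q<0$. Then $|q|x^2>\mu$. Since $|q|<1$ we have $\zeta-qx\le y$. Using $x\zeta=xu-\mu$ and $u=s+|q|\bar x$,
$$S_1+S_2\ge y\big[x(\zeta-\mu)-\bar x(|q|x^2-\mu)\big]=xy\big[s-2\mu+|q|\bar x^2\big]\ge0 .$$

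3. Suppose $S_1<0$ and $q>0$. Then $d\equiv qx-\zeta>0$, and $\mu=\sigma x+xd\ge qx+xd$. This gives $qx\le\mu$ and $(1+x)d\le\mu-\zeta$, so $S_1\ge-\bar x\mu(\mu-\zeta)$. As $\zeta<\mu$,
$$S_1+S_2\ge-(\mu-\zeta)(\bar x\mu+xy)\ge-\tfrac32(\mu-\zeta)\ge-\tfrac34S_3 .$$

Thus $F'>0$, and the first zero is a true crossing. A second zero would need $F'\le0$, so there is none while $\rho_{\rm de}>0$.

### 5.3 Downhill: Stability

These solutions have $x,s,\eta>0$. By Eq. (4.2) they have $c_s^2>0$ whenever $\beta\le1$, so it remains to bound the braiding.

**Result 5.** *For $n\le1/2$ and $m\ge1$, the solutions of Result 4 are healthy up to and including the crossing, for every $\lambda<0$. If $n=1/4$ and the crossing occurs at $0.3<\Omega_m\le0.55$, they go on to reach $\Omega_m=0.3$ while healthy, with $-1<w<-3/4$.*

The initial value of $\lambda\phi$ equals that of $\rho_{\rm de}$, so it is nonnegative. Since $v$ increases, $\lambda\phi\ge-|\lambda|vt=-vCt/J$. Equations (2.3) and (2.10) then give

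$$1-\Omega_m\ge2\beta b,\qquad b\equiv\frac{\bar x}{2n}+x-\frac{xt}{J},\qquad\frac tJ\le y\,(2-\ln\Omega_m).\tag{5.8}$$

For $n\le1/2$ and $m\ge1$ we have $u\ge2$. Up to the crossing, $F\le0$ and $y\le3/2$, so $x\le\mu/(u-\zeta)\le\Omega_m/3$. Using $-\Omega_m\ln\Omega_m<1-\Omega_m$,

$$b\ge1-\Omega_m+\tfrac12\Omega_m\ln\Omega_m>\tfrac12(1-\Omega_m).$$

Hence $\beta<1$, proving the first claim.

Now set $n=1/4$, so that $q=-1/2$, $\sigma\ge5/2$, and $u\ge2+\bar x/2$. Label values at the crossing by $c$. From $x_c<0.2$ we get $u_c>2.4$, and $I(0.55)>0.742$ gives $\zeta_c<0.35$. Then $F=0$ yields

$$x_c<0.135,\qquad x_cu_c=\mu_c+x_c\zeta_c<0.3223 .$$

Follow the solution for as long as $w\le-3/4$ and $\Omega_m\ge0.3$. The ratio $\Omega_{\rm de}/\Omega_m$ grows at least as fast as $a^{9/4}$, so this stage lasts at most $\frac49\ln\frac{77}{27}<0.466$ e-folds. During it $h=\frac32(1+w\Omega_{\rm de})<1$, so Eq. (4.4) keeps $\zeta<0.35$.

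By Eq. (5.5), $x$ increases, so $\bar x$ and $u$ decrease. Equation (4.1) gives $x\propto CH^{q/\sigma}\bar x^{s/\sigma}$, and $C'/C=3\zeta$. Therefore $x'/x\le3\zeta+h/5<1.25$, and $x$ grows by less than a factor $1.8$. Throughout the stage, then,

$$x<0.243,\qquad u>2.37,\qquad F<xu-\mu<0.431,\qquad t/J<4.34,\qquad b>0.7 .$$

Equation (5.8) now gives $\beta<1/2$, and Eq. (4.3) gives

$$1+w=\frac{2\beta F}{(u+\beta)(1-\Omega_m)}\le\frac{F}{bu+(1-\Omega_m)/2}<0.23 .$$

All variables stay bounded and $w$ never reaches $-3/4$. The stage therefore ends at $\Omega_m=0.3$, proving Result 5.

A concrete example keeps the fiducial kinetic term of [12] and uses the ordinary cubic Galileon:

$$\mathcal L=\tfrac12R-AX^{1/4}+|\lambda|\phi-BX\,\Box\phi .\tag{5.9}$$

With no cosmological constant it starts from $w=-1.1$. By Result 4 we can choose the coefficients so that it crosses at $\Omega_m=0.55$. Taking $\Omega_m=0.3$ today, Result 5 makes it healthy through the present. The bounds $-1<w<-3/4$ place its crossing at $0.41<z<0.60$.

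## 6 Conclusions

The charge equation and the two health conditions constrain a linear potential strongly, even when the kinetic and braiding functions are left free. For a field starting from rest in matter domination, no choice of these functions gives a single crossing followed by healthy expansion forever. More elaborate functions, such as the sigmoid model of [12], cannot change this.

The linear potential is nevertheless able to produce a crossing at the observed epoch. Without primordial charge the field must roll downhill to do so. Pure power laws then suffice, with no cosmological constant. The price is a finite future: if $w_0\approx-0.75$ and $H$ never increases, healthy expansion ends within about twelve Hubble times.

We have not fitted data, and we have neglected radiation. In the range where we proved stability for every slope, the phantom phase starts mildly, at $w\ge-5/4$, and the braiding need not be small. Result 4 also covers more strongly phantom models, which are stable at least while $\alpha_B\le2$. Whether any of these downhill models matches distances, growth, and lensing as well as the theories of [8–10] requires a likelihood analysis.

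## A Initial conditions

Here we prove the second part of Result 4, assuming $s>1$ and $\sigma>q$.

For any solution with $\lambda<0$ and $C>0$, define

$$y=\frac{|\lambda|}{3HC},\qquad Z=\frac{|\lambda|\phi}{vC}.$$

This $y$ agrees with the earlier one when $Q=0$. In all cases it satisfies $\ell=xy$ and Eq. (4.4). The evolution of $Z$ and the Friedmann constraint are

$$Z'=3y-(\eta+3\zeta)Z,\qquad1-2\mu=2\beta\Big(\frac{\bar x}{2n}+x-xZ\Big).$$

With Eqs. (4.4), (5.4), and (5.5), these form a smooth autonomous system for $(x,\beta,\zeta,Z)$.

Conversely, every orbit with $0<x<1$ and $\beta,y,\mu>0$ comes from a solution. Choose $H,v>0$ at one point. Then $\beta$, $x$, $y$, and $Z$ determine $B$, $A$, $\lambda$, and $\phi$ in turn.

Matter domination is the fixed point

$$(x,\beta,\zeta,Z)=\Big(0,\,0,\,\frac12,\,\frac{3\sigma}{1+\sigma}\Big).$$

Its Jacobian is triangular, with eigenvalues

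$$\frac{3(\sigma-q)}{2\sigma},\qquad\frac{3(1+s+\sigma)}{2\sigma},\qquad-\frac92,\qquad-\frac{3(1+\sigma)}{2\sigma}.$$

It therefore has a two dimensional unstable manifold, which is locally a graph over $(x,\beta)$.

Take an orbit in this manifold with $x,\beta>0$. As $a\to0$ it has $\eta\to3/(2\sigma)$, $\Omega_{\rm de}/\beta\to1/n$, and $F\to-1/2$. So it has a standard past, and Eq. (4.3) gives $w\to-1-n/\sigma$. Also $C=|\lambda|/(3Hy)\to0$ and $|\lambda|\phi=ZvC\to0$. Hence $Q=0$ and there is no cosmological constant.

This quadrant of the manifold is bounded by two orbits.

- On $x=0$ we have $1-2\mu=\beta/n$ and $\beta'=3\beta\mu(1+s+\sigma)/(\sigma+\beta)$. Thus $\mu\to0$, with $F=-\mu<0$ throughout.
- On $\beta=0$ we have $\mu=\zeta=1/2$, and Eq. (5.5) drives $x\to1$. Thus $F\to s-1>0$ while $\Omega_m=1$.

Join the two by a short arc in the manifold, close to the fixed point. By Section 5.2, the orbit through each interior point of the arc has a first zero of $F$, with $F'>0$ there. The value of $\Omega_m$ at the crossing therefore varies continuously along the arc.

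Now use continuous dependence on initial data over finite intervals. Near the end $\beta=0$, the crossing value of $\Omega_m$ tends to $1$. Near the end $x=0$ it tends to $0$, since $\Omega_m$ decreases throughout the phantom phase. By the intermediate value theorem, it takes every value in $(0,1)$.
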